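\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Aa}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\TT}{\mathcal T}
\newcommand{\WW}{\mathcal W}
\newcommand{\KK}{\mathbf K}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Wavelet frames with arbitrary generators]{Wavelet Frames on a Single
Irregular Grid with Arbitrary Generators in $L^2(\R^d)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A\in GL_d(\R)$ with $|\det A|\neq1$. We prove that every
$\psi\in L^2(\R^d)$ whose Calder\'on sum is bounded above and below
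generates a frame $\{|\det A|^{j/2}\psi(A^j\cdot-x): j\in\Z,\ x\in X\}$, for
some set $X$ independent of $j$, if and only if
$\inf_{k\ge1}|\det(A^k-I)|^{1/k}>0$. No support, decay or smoothness
condition is imposed on $\psi$. The set $X$ can be taken separated, with
frame bounds as close as desired to its density times the bounds of the
Calder\'on sum. For expansive $A$ this characterizes the generators of
wavelet frames on grids of positive lower density. The result removes the
support and Fourier frame hypotheses from a theorem of Aldroubi, Cabrelli
and Molter, for exactly those cyclic dilation groups for which this is
possible.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about wavelet frames is which functions generate them.
Given $\psi\in L^2(\R^d)$, a countable family $\Aa=\{A_j\}_{j\in J}$ of
invertible matrices and a countable set $X\subset\R^d$, consider
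\[
\WW(\psi,\Aa,X)=\{\psi_{j,x}=|\det A_j|^{1/2}\psi(A_j\cdot-x):
j\in J,\ x\in X\}.
\]
If $x$ runs over all of $\R^d$, these functions form a continuous frame
exactly when
\begin{equation}\label{rpu}
0<p\le\sum_{j\in J}|\hat\psi(A_j^{-T}\xi)|^2\le P<\infty\qquad\text{a.e.}
\end{equation}
We ask whether \eqref{rpu} alone guarantees that $\WW(\psi,\Aa,X)$ is a frame
for some grid $X$.

Aldroubi, Cabrelli and Molter \cite[Theorem 3.1]{ACM04} obtain a frame from
\eqref{rpu} under two more hypotheses: $\hat\psi$ is supported in a set $Q$ of
finite measure, and the exponentials with frequencies in $X$ are a frame for
$L^2(Q)$. (They also allow $X$ to vary with $j$.) Using the solution of the
Kadison--Singer problem \cite{MSS15}, Nitzan, Olevskii and Ulanovskii
\cite{NOU16} showed that sets of finite measure have such exponential frames,
and Bownik \cite{Bow24} made them separated and nearly tight. This route is
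closed when the support has infinite measure. For lattices $X$ there are
sufficient conditions that allow unbounded support, but they require decay of
$\hat\psi$ or control of the overlaps of its translates; see
\cite{Dau90,LV17,RVV19}.

For a general $\psi$ satisfying \eqref{rpu}, the discretization theorem of
Freeman and Speegle \cite{FS19}, refined in \cite{Bow24,BY}, extracts a frame
from $\{\psi_{j,x}\}_{j\in J,x\in\R^d}$. The translations it selects at
different scales are unrelated, so the invariance under dilations is lost. To
keep that invariance one has to select among the operators
$\sum_j\langle\cdot,\psi_{j,x}\rangle\psi_{j,x}$. These have infinite trace and
may be unbounded, and the cited theorems do not apply to them.

In this article we answer the question for the powers of a matrix $A$ with
$|\det A|\ne1$; when $|\det A|=1$, no $\psi\in L^2$ satisfies \eqref{rpu}. The
answer is positive if and only if
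\begin{equation}\label{D}
\inf_{k\ge1}|\det(A^k-I)|^{1/k}>0.
\end{equation}
Only the eigenvalues of modulus one matter in \eqref{D}. It excludes the roots
of unity and the numbers that they approximate superexponentially well, which
are those in Cremer's theorem on non-linearizable fixed points \cite{Cre38}.
In particular \eqref{D} holds for all expansive matrices. For these,
\eqref{rpu} is also necessary, by an inequality of the kind found in
\cite{CS93,Kut07}, and we obtain a characterization of the generators. To our
knowledge the sufficiency is new even for dyadic wavelets on the line. For
non-expansive matrices the Calder\'on formula can fail even for orthonormal
bases \cite{VV26}.

Section \ref{notation} fixes the notation. Section \ref{main} states the
wavelet theorems and derives them from a sampling theorem. The examples of
Section \ref{examples} show that \eqref{D} is necessary, that lattices do not
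suffice, and that the answer is negative for arbitrary families of dilations,
even on the line. The sampling theorem is proved in Section \ref{general}, and
Section \ref{recon} gives a reconstruction formula.

\section{Notation}\label{notation}

We write $e_x(\xi)=e^{-2\pi i x\cdot\xi}$, and $\mu$ for Lebesgue measure. A
set $X$ is \emph{separated} if the distances between its points are bounded
below. Its lower and upper Beurling densities are $D^-(X)$ and $D^+(X)$. The
\emph{Calder\'on sum} of a function $g$ with respect to $\Aa$ is
\[
\sigma_g(\xi)=\sum_{j\in J}|g(A_j^{-T}\xi)|^2 .
\]
Throughout, $h=\hat\psi$. In the language of \cite{ACM04}, condition
\eqref{rpu} says that the dilates of $h$ form a Riesz partition of unity. For
$R\in GL_d(\R)$ the operator $U_Rg=|\det R|^{-1/2}g(R^{-T}\cdot)$ is unitary,
and $\hat\psi_{j,x}=U_{A_j}(he_x)$.

An \emph{$(A,N)$-family} is a family $\{A^nR_l:(n,l)\in J\}$ with
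$J\subset\Z\times\{1,\dots,N\}$ and $R_1,\dots,R_N\in GL_d(\R)$. Replacing $A$
by $A^{-1}$ changes neither this notion nor \eqref{D}. In the proofs we
therefore assume $b:=|\det A|>1$, and we put
\[
B=A^T,\qquad Ug=b^{1/2}g(B\,\cdot),\qquad\text{so that}\quad
U(ge_x)=(Ug)e_{Ax},\quad U_{A^nR}=U_RU^{-n}.
\]
Since $b>1$, there is a nonzero linear form $\ell$ on $\C^d$ with
$\ell\circ B=\lambda_0\ell$ and $|\lambda_0|>1$. The dilates $B^nW$, $n\in\Z$,
of
\begin{equation}\label{tile}
W=\{\xi\in\R^d:1\le|\ell(\xi)|<|\lambda_0|\}
\end{equation}
partition $\R^d$ up to a null set.

If $\lambda$ is an eigenvalue with $|\lambda|\ne1$, then $|\lambda^k-1|$ is
comparable to $\max(1,|\lambda|^k)$ for $k\geq1$. Hence \eqref{D} is
equivalent to the existence of $\gamma\in(0,1)$ such that
\begin{equation}\label{D2}
|\omega^k-1|\ge\gamma^k\quad\text{for all $k\ge1$ and all eigenvalues
$\omega$ with $|\omega|=1$.}
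\end{equation}

\section{Wavelets on a single irregular grid with arbitrary generators}
\label{main}

\begin{theorem}[Wavelets]\label{iff}
Let $A\in GL_d(\R)$, $|\det A|\neq1$, and $\Aa=\{A^j\}_{j\in\Z}$. The following
are equivalent.
\begin{enumerate}
\item $A$ satisfies \eqref{D}.
\item For every $\psi\in L^2(\R^d)$ satisfying \eqref{rpu} there is a set $X$
such that $\WW(\psi,\Aa,X)$ is a frame for $L^2(\R^d)$.
\end{enumerate}
\end{theorem}

That (2) implies (1) is contained in Proposition \ref{counter}. The other
implication holds in the following stronger form.

\begin{theorem}[Frame bounds and density]\label{quant}
Suppose that $|\det A|\ne1$ and that $A$ satisfies \eqref{D}. For each $N$
there is $C=C(A,N)$ with the following property. Let $\Aa$ be an
$(A,N)$-family, let $0\ne\psi\in L^2(\R^d)$ satisfy $\sigma_h\le P$ a.e., and
let
\[
0<\eps<1,\qquad \Delta\ge C\,\frac{\log(2/\eps)}{\eps^2}\,\frac{\|\psi\|^2}{P}.
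\]
Then there is a separated set $X$ with
$(1-\eps)\Delta\le D^-(X)\le D^+(X)\le(1+\eps)\Delta$ such that
\begin{equation}\label{approx}
\Big|\frac1\Delta\sum_{j\in J}\sum_{x\in X}|\langle f,\psi_{j,x}\rangle|^2
-\int\sigma_h|\hat f|^2\Big|\le\eps P\|f\|^2,\qquad f\in L^2(\R^d).
\end{equation}
In particular, if \eqref{rpu} holds and $\eps<p/P$, then $\WW(\psi,\Aa,X)$ is a
frame with bounds $(p-\eps P)\Delta$ and $(1+\eps)P\Delta$.
\end{theorem}

We shall split $h$ in two parts. The first is treated scale by scale, by the
following weighted version of the argument of \cite{ACM04}. We read $0/0$ as
$0$.

\begin{lemma}\label{transfer}
Let $\Aa$ be any countable family, and let $g$ and $w\ge0$ have bounded
Calder\'on sums. Put
\begin{equation}\label{u}
u=\max\big(|g|\,(|g|^2+w^2)^{-1/2},\ \chi_{[0,1]^d}\big).
\end{equation}
Suppose that $u\in L^2(\R^d)$ and that
\begin{equation}\label{samp}
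\Big|\frac1\Delta\sum_{x\in X}|\langle f,ue_x\rangle|^2-\|uf\|^2\Big|
\le\delta\|f\|^2,\qquad f\in L^2(\R^d).
\end{equation}
Then $(1-\delta)\Delta\le D^-(X)\le D^+(X)\le(1+\delta)\Delta$, and
\[
\Big|\frac1\Delta\sum_{j,x}|\langle f,U_{A_j}(ge_x)\rangle|^2
-\int\sigma_g|f|^2\Big|\le\delta\,\|\sigma_g+\sigma_w\|_\infty\|f\|^2 .
\]
\end{lemma}

\begin{proof}
We have $g=uv$ with $|v|^2\le|g|^2+w^2$. Apply \eqref{samp} to
$\bar v\,U_{A_j}^{-1}f$ and sum over $j$. For the densities, take a Schwartz
function $\phi$ of norm one with $\hat\phi$ supported in $[0,1]^d$, where
$u=1$. By \eqref{samp}, $\sum_{x\in X}|\phi(x-y)|^2$ lies between
$(1-\delta)\Delta$ and $(1+\delta)\Delta$ for every $y$. Integrate in $y$ over
large cubes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quant}]
Multiplying $\psi$ by a constant, we assume $P=1$. The statement is unchanged
if $h,X,\Delta$ are replaced by $h(\lambda\cdot),\lambda X,\lambda^{-d}\Delta$
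with $\lambda>0$. So we may also assume that $\frac12<\|h\|^2\le1$ and that
$\Delta$ is a power of $2$. Then $\Delta\ge\frac C2\eps^{-2}\log(2/\eps)$.
Below, $C'$ denotes constants that depend only on $A$ and $N$.

\emph{A tile adapted to $h$.} Let $\Gamma=\sum_{n\in\Z}|U^nh|^2$. Then
$\Gamma(B\xi)=\Gamma(\xi)/b$ and $\int_W\Gamma=\|h\|^2$, so $\Gamma<\infty$
a.e. Put
\[
Q=\{1/b<\Gamma\le1\},\qquad h_n=\chi_QU^nh .
\]
The sets $B^nQ$ are disjoint and cover $\{h\ne0\}$ up to a null set. Therefore
\[
h=\sum_nU^{-n}h_n,\qquad \sum_n|h_n|^2\le1,\qquad
\int_Q\Gamma=\sum_n\|h_n\|^2\le1,\qquad\mu(Q)\le b .
\]
Let $n_0=\lceil4800\log_b\Delta\rceil$, $h'=\sum_{n\le n_0}U^{-n}h_n$ and
$h''=h-h'$. Define $u$ by \eqref{u}, with $g=h'$ and
$w=n_0^{-1/2}\chi_{BQ\cup\dots\cup B^{n_0}Q}$. Then $\sigma_w\le N$ and
\[
1\le\|u\|^2\le1+\sum_{n\le0}b^n\mu(Q)+n_0\|h\|^2\le C'\log\Delta .
\]
For $n>n_0$ put $a_n=\|h_n\|^2+n^{-2}$ and $g_n=a_n^{-1/2}h_n$. Then
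$\sum a_n\le3$, $\|g_n\|\le1$ and $\|g_n\|_\infty\le n$. If $C$ is large,
Theorem \ref{sampling} gives a separated set $X$ that satisfies \eqref{samp}
with $\delta=C'(\log\Delta/\Delta)^{1/2}$, and for which
$\{g_ne_{A^nx}\}_{n>n_0,\,x\in X}$ is a Bessel sequence with bound $C'$.

\emph{The part $h''$.} We have
$U^m(h''e_x)=\sum_{n>n_0}a_n^{1/2}U^{m-n}(g_ne_{A^nx})$, and the spaces
$U^kL^2(Q)$ are mutually orthogonal. So for finitely supported coefficients,
\[
\Big\|\sum_{m,x}c_{m,x}U^m(h''e_x)\Big\|^2
=\sum_{k\in\Z}\Big\|\sum_{n,x}c_{k+n,x}\,a_n^{1/2}g_ne_{A^nx}\Big\|^2
\le3C'\sum_{m,x}|c_{m,x}|^2 .
\]
Thus $\{U_{A_j}(h''e_x)\}_{j,x}$ has a Bessel bound that depends only on $A$
and $N$. On $Q$ we have
$\sum_m|h''(B^m\xi)|^2=\sum_{n>n_0}b^{-n}|h_n(\xi)|^2\le b^{-n_0}$, and hence
$0\le\sigma_h-\sigma_{h'}=\sigma_{h''}\le N/\Delta$.

\emph{Conclusion.} Let $\|f\|=1$. The sequence
$\Delta^{-1/2}\langle f,\psi_{j,x}\rangle$ is the sum of the corresponding
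sequences for $h'$ and $h''$. By Lemma \ref{transfer}, the squared
$\ell^2$-norm of the first is within $(1+N)\delta$ of
$\int\sigma_{h'}|\hat f|^2\le1$. The second has norm at most
$C'\Delta^{-1/2}$. So the left side of \eqref{approx} is at most
$C'(\log\Delta/\Delta)^{1/2}$. If $C$ is large, both this number and $\delta$
are at most $\eps$.
\end{proof}

\begin{remarks}\
\begin{enumerate}
\item Taking $f=\psi_{j,x}$ in \eqref{approx} gives
$\Delta\ge\|\psi\|^2/(2P)$. For fixed $\eps$ the density is therefore optimal
up to a constant, for every $\psi$. We do not know whether the factor
$\log(2/\eps)$ is needed.
\item If $|\det A|=1$ and $\Aa=\{A^j\}_{j\in\Z}$, then
$\int|h|^2\sigma_g=\int|g|^2\sigma_h$. With $g=h(\lambda\cdot)$, condition
\eqref{rpu} would give $p\le P\lambda^{-d}$ for all $\lambda>0$. So nothing is
lost by excluding this case in Theorem \ref{iff}.
\item The dilations of the radial, directional and spiral wavelets of
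\cite[Section 4]{ACM04} are $(A,N)$-families with $A$ expansive.
\item For a completely arbitrary family $\Aa$, Lemma \ref{transfer} and Theorem
\ref{sampling} (with $A=2I$, $g_n=0$) still give a frame on a single separated
grid, provided that \eqref{rpu} holds and $\int|h|^2/(|h|^2+w^2)<\infty$ for
some $w\geq0$ with $\sigma_w\in L^\infty$. Supports of finite measure are the
case $w=0$. By Section \ref{examples}, some extra hypothesis is needed here.
\end{enumerate}
\end{remarks}

\begin{corollary}[Expansive dilations]
Let $\Aa$ be an $(A,N)$-family, where all eigenvalues of $A$ have modulus
greater than one, and let $\psi\in L^2(\R^d)$. There is a set $X$ with
$D^-(X)>0$ for which $\WW(\psi,\Aa,X)$ is a frame if and only if \eqref{rpu}
holds for some $p$ and $P$.
\end{corollary}

\begin{proof}
Sufficiency follows from Theorem \ref{quant}. For necessity we use the
standard averaging over translations. Let $m,M$ be frame bounds. The Bessel
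property and the continuity of translation show that $X$ has a bounded number
of points in each unit cube. Let $\hat f$ be bounded and supported in a compact
set $K\not\ni0$. Put $\hat f_j=\hat f\,\overline{h(A_j^{-T}\cdot)}$ and
\[
\Phi_j(y)=\sum_{x\in X}|\langle f(\cdot+y),\psi_{j,x}\rangle|^2
=|\det A_j|^{-1}\sum_{x\in X}|f_j(y+A_j^{-1}x)|^2 .
\]
Then $m\|f\|^2\le\sum_j\Phi_j\le M\|f\|^2$. As $R\to\infty$, the lower and
upper limits of the mean of $\Phi_j$ on $[-R,R]^d$ lie between
$D^-(X)\|f_j\|^2$ and $D^+(X)\|f_j\|^2$. Hence
$D^-(X)\sum_j\|f_j\|^2\le M\|f\|^2$.

As $A$ is expansive, $A_j^{-1}X$ has at most $C\max(1,|\det A_j|)$ points in a
unit cube. For $A_j=A^nR_l$, the Plancherel--P\'olya inequality then gives
$\Phi_j\le C\|f_j\|^2$ if $n\ge0$, and $\Phi_j\le C\int_{A_j^{-T}K}|h|^2$ if
$n<0$, with $C$ independent of $j$. The sets $A_j^{-T}K$ have bounded overlap,
so $\sum_j\Phi_j$ converges uniformly. Taking means gives
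$m\|f\|^2\le D^+(X)\sum_j\|f_j\|^2$. Since
$\sum_j\|f_j\|^2=\int\sigma_h|\hat f|^2$, we conclude that
$m/D^+(X)\le\sigma_h\le M/D^-(X)$ a.e.
\end{proof}

\section{Examples of generators and of exceptional dilations}\label{examples}

\subsection{Examples on the line}
Let
\[
h=\sum_{n\ge1}n^{-1}2^{-n/2}\chi_{\{2^n\le|\xi|<2^{n+1}\}}\in L^2(\R).
\]
Its support has infinite measure and its dyadic Calder\'on sum is constant. By
Theorem \ref{quant}, $\psi$ generates nearly tight dyadic frames.

\emph{No lattice works.} For $\psi_k=2^{k/2}\psi(2^k\cdot)$ we have
$\langle\psi_k,\psi_l\rangle=2\sum_n\frac1{n(n+|k-l|)}\ge\frac2{1+|k-l|}$. So
the Bessel bound of $\psi_1,\dots,\psi_L$ tends to infinity with $L$. No grid
containing $0$ can give a dyadic frame.

\emph{The dilations cannot be perturbed.} Let $0<\delta<1$. Choose
$\theta_j\in[1,1+\delta]$, $j\in\Z$, so that every finite string of rationals
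from $[1,1+\delta]$ occurs as consecutive terms. Let
$\Aa=\{2^j\theta_j\}_{j\in\Z}$. For $\xi\ne0$, each interval $[2^n,2^{n+1})$
contains at most two of the numbers $|\xi|/(2^j\theta_j)$, and $[2,8)$ contains
at least one. So \eqref{rpu} holds. We claim that $\WW(\psi,\Aa,X)$ is not a
Bessel sequence for any $X$ with $D^-(X)>0$.

Suppose it has Bessel bound $M$. By dilation and continuity, so does
\[
\{(2^k\tau_k)^{1/2}\psi(2^k\tau_k\cdot-x_k)\}_{k=1}^L
\]
for all $\tau_k\in[1,1+\delta]$ and $x_k\in X$. The gaps of $X$ are bounded, so
for large $y$ we can choose $x_k\in X$ with $0\le x_k-2^ky\le C$. Take
$\tau_k=x_k/(2^ky)$, translate by $y$, and let $y\to\infty$. It follows that
$\psi_1,\dots,\psi_L$ has Bessel bound $M$ for every $L$, a contradiction.

\subsection{Exceptional matrices in $\R^d$}
Condition \eqref{D} fails for $\operatorname{diag}(2,1)$. It also fails for the
direct sum of the scalar $2$ and a rotation by $2\pi\alpha$, if $\alpha$ is an
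irrational number with $\inf_k\operatorname{dist}(k\alpha,\Z)^{1/k}=0$. For
such matrices it can happen that no point at all may belong to the grid.

\begin{proposition}\label{counter}
Suppose that $|\det A|\ne1$ and that \eqref{D} fails. Let
$\Aa=\{A^j\}_{j\in\Z}$. There is $\psi\in L^2(\R^d)$ with $\sigma_h=1$ a.e.\
such that $\{\psi_{j,x}\}_{j\in\Z}$ is not a Bessel sequence for any
$x\in\R^d$.
\end{proposition}

\begin{proof}
There is an eigenvalue $\omega$ of $B$ with $|\omega|=1$ and
$\inf_q|\omega^q-1|^{1/q}=0$. Let $\mathcal V\subset\R^d$ be spanned by the
real and imaginary parts of a corresponding eigenvector. Then $\ell$ vanishes
on $\mathcal V$, and $|(B^n-I)v|\le C|\omega^n-1||v|$ for $v\in\mathcal V$. Fix
$1=\alpha_1<\alpha_2<\dots<|\lambda_0|$. The sets
$W_\nu=\{\alpha_\nu<|\ell|<\alpha_{\nu+1}\}$ are disjoint nonempty open subsets
of the tile \eqref{tile}, invariant under translation by $\mathcal V$.

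Fix $\nu\ge1$ and $\xi_0\in W_\nu$, and let $k=\nu^6$. For an integer $q\ge1$
put $n_i=4^iq$, $1\le i\le k$, and
\[
E=\xi_0+\{\eta\in\R^d:|\eta|\le\rho\}+\{v\in\mathcal V:|v|\le R\},
\]
where $\rho=c_\nu\|B\|^{-4^kq}$ and $R|\omega^q-1|\le c_\nu$. Note that
$|\omega^{n_i}-1|\le4^k|\omega^q-1|$. If $c_\nu>0$ is small enough,
independently of $q$, then $E\subset W_\nu$ and
\begin{equation}\label{phase}
|x\cdot(B^{n_i}-I)(\xi-\xi_0)|\le\tfrac16\qquad(|x|\le\nu,\ \xi\in E,\ i\le k).
\end{equation}
Since $\mu(E)\ge c\rho^{d-1}R$, the choice of $\omega$ allows us to fix $q$ and
$R$ with $\mu(E)\ge1$. Take $E_\nu\subset E$ of measure
$\nu^{-8}\sum_ib^{-n_i}$, and put
\[
\phi=\mu(E_\nu)^{-1/2}\chi_{E_\nu},\qquad
h^{(\nu)}=\nu^{-4}\sum_{i=1}^kU^{-n_i}\phi .
\]
Then $\|h^{(\nu)}\|^2=\nu^{-2}$, and the Calder\'on sum of $h^{(\nu)}$ is the
indicator function of $\bigcup_nB^nE_\nu$. Partition
$W\setminus\bigcup_\nu E_\nu$ into sets $G_1,G_2,\dots$ of measure at most
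one, and let $h=\sum_\nu h^{(\nu)}+\sum_m\chi_{B^{-m}G_m}$. Then $h\in L^2$ and
$\sigma_h=1$ a.e.

Given $x$, take any $\nu\ge|x|$. By \eqref{phase}, the numbers
$z_i=\langle\phi e_{A^{n_i}x},\phi e_x\rangle$ have modulus at least $1/2$. The
functions $U^l(\phi e_x)$, $l\in\Z$, are orthonormal. The inner product
$\langle U^j(he_x),U^l(\phi e_x)\rangle$ equals $\nu^{-4}z_i$ if $j-l=n_i$, and
vanishes if $j-l$ is none of the $n_i$. So any Bessel bound $M$ of
$\{U^j(he_x)\}_j$ dominates the squared norm of this convolution matrix:
\[
M^{1/2}\ge\nu^{-4}\sup_\theta\Big|\sum_{m=1}^kz_me^{2\pi in_m\theta}\Big| .
\]
We finish with Sidon's argument for lacunary sums. The $\theta$ for which the
$m$-th term has argument in $[-\pi/3,\pi/3]$ form closed intervals of length
$1/(3n_m)$, repeated with period $1/n_m$. Since $n_{m+1}=4n_m$, each of them
contains one of the intervals for $m+1$. So for some $\theta$ all terms have
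real part at least $1/4$. Thus $M^{1/2}\ge\nu^2/4$ for all large $\nu$, which
is impossible.
\end{proof}

\section{General results on simultaneous sampling}\label{general}

It remains to prove the following theorem. The essential point is that its
Bessel bound is joint in $n$ and $x$ and does not depend on $\Delta$.

\begin{theorem}[Simultaneous sampling]\label{sampling}
Let $A$ satisfy $b>1$ and \eqref{D}. Let $\Delta\ge\Delta_0(A)$ be a power of
$2$ and $n_0=\lceil4800\log_b\Delta\rceil$. Suppose that $|u|\le1$, that
$1\le V:=\|u\|^2\le\Delta$, and that $\|g_n\|\le1$ and $\|g_n\|_\infty\le n$
for $n>n_0$. Then there is a separated set $X$ such that
\begin{enumerate}
\item \eqref{samp} holds with $\delta=C_0(V/\Delta)^{1/2}$, where $C_0$ is
absolute;
\item $\{g_ne_{A^nx}:n>n_0,\ x\in X\}$ is a Bessel sequence with a bound that
depends only on $A$.
\end{enumerate}
\end{theorem}

We start from a very dense finite set and thin it repeatedly. The indices $n$
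are treated in blocks, from the largest to the smallest. Each block is made
almost orthogonal to the sum of those already treated, so that the Bessel
bounds do not add up. This requires deleting some points, and we must show
that the deletions do not harm (1). The auxiliary operators of Subsection
\ref{aux} show this for Lebesgue measure, and Lemma \ref{cross} carries the
estimate over to the thinned sets.

In this section a \emph{family} is a map $F$ from a set to the positive trace
class operators on a separable Hilbert space. We write $F(Y)=\sum_{x\in Y}F(x)$
and $\Pi[v]=\langle\cdot,v\rangle v$. A bound on $\tr F$ is meant at every
point. In operator inequalities, scalars stand for multiples of the identity.
Integrals without a domain are over $\R^d$. \emph{All constants in $O(\cdot)$
are absolute.} We use the lemmas below also when their hypotheses hold only up
to absolute factors, by first dividing the families by a constant.

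\subsection{Thinning of finite families}
Here $Y$ is a finite set. The one deep result that we use is the trace class
form of the theorem of Marcus, Spielman and Srivastava
\cite[Theorem 1.5]{Bow24}: \emph{if $\|F(Y)\|\le m$ and $\tr F\le\lambda$,
there is $Y'\subset Y$ with}
\begin{equation}\label{KS}
\|F(Y')-\tfrac12F(Y)\|\le2\sqrt{\lambda m}+\lambda .
\end{equation}
We iterate it as in \cite{NOU16,FS19,Bow24}.

\begin{lemma}\label{thin}
Let $\|F(Y)\|\le1$ and $\tr F\le\lambda$, and let $q\le1/\lambda$ be a power of
$2$. There is $Y'\subset Y$ with $\|qF(Y')-F(Y)\|\le35\sqrt{q\lambda}$.
\end{lemma}

\begin{proof}
Let $Y_0=Y$, $m_0=1$ and $\sqrt{m_{i+1}}=\sqrt{m_i}+2\sqrt{2^i\lambda}$. If
$\|2^iF(Y_i)\|\le m_i$, then \eqref{KS} gives $Y_{i+1}\subset Y_i$ with
\[
\|2^{i+1}F(Y_{i+1})-2^iF(Y_i)\|\le4\sqrt{2^i\lambda m_i}+2^{i+1}\lambda
\le m_{i+1}-m_i .
\]
For $q=2^l$ the total error is at most $m_l-1\le(1+5\sqrt{q\lambda})^2-1$.
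\end{proof}

The next lemma is the known paving of nonnegative matrices; see \cite{BHKW88}.
The proof by a Perron vector is usually attributed to K.~Ball.

\begin{lemma}\label{pave}
Let $K\ge0$ be a kernel on $Y\times Y$ with $K(x,x)=0$ and $\sum_yK(x,y)\le1$.
For each integer $m\geq1$, $Y$ can be split into $m$ classes so that
$\sum_{y\sim x}K(x,y)\le2/m$ for all $x$. Here $y\sim x$ means that $x$ and $y$
are in the same class.
\end{lemma}

\begin{proof}
Assume $\#Y\ge2$. There are finitely many partitions, so by increasing and
perturbing $K$ we may suppose that it is stochastic and positive off the
diagonal. Let $\varpi>0$ be a stationary distribution. Choose a partition that
minimizes $\sum_{x\sim y}\varpi(x)K(x,y)$. Moving $x$ to another class does not
lower this sum, so
$\sum_{y\sim x}\big(\varpi(x)K(x,y)+\varpi(y)K(y,x)\big)\le2\varpi(x)/m$.
\end{proof}

For a family $T$ on $Y$, let $H_T(Y)$ be the block matrix indexed by
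$Y\times Y$ with entries $T(y)^{1/2}T(x)^{1/2}$ for $y\ne x$ and zero diagonal.
If $R$ is the row $[T(x)^{1/2}]_{x\in Y}$, then $RR^*=T(Y)$ and
$R^*R=H_T(Y)+\operatorname{diag}T(x)$. Hence
\begin{equation}\label{gram}
\|H_T(Y)\|\le\|T(Y)\|\le\max_x\|T(x)\|+\|H_T(Y)\| .
\end{equation}

In the next two lemmas, $t$ is a power of $2$ larger than an absolute constant.
Both proofs split $Y$ into classes $Y_1,Y_2,\dots$ and replace them, one after
another, by subsets $Y_j'$ that carry a weight $q$. We denote by $w_j$ the
weight after step $j$. It equals $q$ on $Y_1'\cup\dots\cup Y_j'$, zero on the
rest of $Y_1\cup\dots\cup Y_j$, and one on the later classes.

\begin{lemma}[Almost orthogonality]\label{orth}
Let $F,T$ be families on $Y$ with $\|F(Y)\|\le1$, $\tr F\le t^{-20}$,
$\|T(Y)\|\le1$ and $\tr T\le1$. There is $Y'\subset Y$ with
\[
\|t^7F(Y')-F(Y)\|=O(1/t),\qquad\|H_T(Y')\|=O(1/t).
\]
\end{lemma}

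\begin{proof}
Apply Lemma \ref{pave} with $m=t^4$ to the symmetric kernel
$K(x,y)=\tr(T(x)T(y))$, $x\ne y$. Let $q=t^5$ and
\[
\Psi_j=\sum_{x\not\sim y}w_j(x)w_j(y)K(x,y)F(x),
\]
so that $\|\Psi_0\|\le1$. Suppose that $\|\Psi_{j-1}\|\le2$. For $x\in Y_j$ put
\[
G(x)=\sum_{y\notin Y_j}w_{j-1}(y)K(x,y)\big(F(x)+F(y)\big).
\]
Then $\tr G\le2t^{-15}$ and $G(Y_j)\le\Psi_{j-1}$. Moreover
$\Psi_j-\Psi_{j-1}=qG(Y_j')-G(Y_j)$. Choose $Y_j'$ by Lemma \ref{thin} for
$F\oplus G$, with error $O(t^{-5})$. The errors of all $t^4$ steps add up to
$O(1/t)$. So $\|\Psi_j\|\le2$ throughout, and $Y^*=\bigcup_jY_j'$ satisfies
$\|qF(Y^*)-F(Y)\|=O(1/t)$.

Let $k(x)=\sum_{y\in Y^*,\,y\not\sim x}K(x,y)$. We have
$q^2\sum_{x\in Y^*}k(x)F(x)\le2$. Deleting the points with $k(x)>t^{-4}$
therefore changes $qF(Y^*)$ by at most $2/t$. On the remaining set $Y^{**}$ the
row sums of $K$ are at most $3t^{-4}$.

Let $H_x$ be the block column of $H=H_T(Y^{**})$ indexed by $x$. The family
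$H_xH_x^*$ has sum $H^2\le1$, and its traces are the row sums of $K$. Apply
Lemma \ref{thin} with the factor $t^2$ to $qF(x)\oplus H_xH_x^*$. The error is
$O(1/t)$. The resulting set $Y'$ satisfies the first assertion, and
$\|H_T(Y')\|^2\le\|\sum_{x\in Y'}H_xH_x^*\|=O(t^{-2})$.
\end{proof}

\begin{lemma}[Double sums]\label{cross}
Let $F,L$ be families on $Y$, acting on the same space, with $\|F(Y)\|\le1$,
$\tr F\le t^{-60}$, $\|L(Y)\|\le1$ and $\tr L\le1$. Let $K$ be as in Lemma
\ref{pave}, and let $\KK(x,y)$ be operators such that
\[
0\le\KK(x,y)\le K(x,y)F(x),\qquad\sum_x\tr\KK(x,y)\le1,\qquad
\sum_x\KK(x,y)\le L(y)+t^{-2}.
\]
Then there is $Y'\subset Y$ with $\|t^{21}F(Y')-F(Y)\|=O(1/t)$ and
\[
t^{21}\sum_{x,y\in Y'}\KK(x,y)\le2L(Y')+O(1/t).
\]
\end{lemma}

\begin{proof}
We first note that if $0\le\Lambda\le L+\eta$ with $L\ge0$ and $\eta>0$, then
there is an operator $E$ with
\begin{equation}\label{excess}
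0\le E\le\eta,\qquad E\le2\Lambda+2L,\qquad\Lambda\le2L+2E .
\end{equation}
Indeed, let $R=\eta(L+\eta)^{-1}$ and $E=R\Lambda R$. Then $E\le\eta$ and
$(1-R)\Lambda(1-R)\le L$. The other two inequalities follow from the triangle
inequality for the seminorm $\langle\Lambda\cdot,\cdot\rangle^{1/2}$.

Split $Y$ into $t$ classes by Lemma \ref{pave}, and let $q=t^{21}$. At step $j$
we apply Lemma \ref{orth} on $Y_j$ with parameter $t^3$. Its first family is
\[
F(x)\ \oplus\ \bigoplus_{y\in Y}\KK(x,y)\ \oplus\
\bigoplus_{y\in Y}\tr\KK(x,y)\ \oplus
\sum_{y\in Y_1'\cup\dots\cup Y_{j-1}'}\KK(x,y),
\]
which has trace at most $4t^{-60}$ and sum of norm at most one. So each step
changes the weighted sums of these four components by $O(t^{-3})$.

To define the second family, put
$\Lambda(y)=\sum_{x\notin Y_j}w_{j-1}(x)\KK(x,y)$ for $y\in Y_j$. The control
of the first three components in the earlier steps gives
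\[
\|\Lambda(Y_j)\|=O(1),\qquad\Lambda(y)\le L(y)+O(t^{-2}),\qquad
\tr\Lambda(y)=O(1).
\]
Let $E(y)$ be given by \eqref{excess}. Then $\|E(Y_j)\|=O(1)$, $\tr E=O(1)$ and
$\|E(y)\|=O(t^{-2})$. We take $E$ as the second family. By \eqref{gram}, the
selected set $Y_j'$ has $\|E(Y_j')\|=O(t^{-2})$, and so
$\Lambda(Y_j')\le2L(Y_j')+O(t^{-2})$.

Now let
\[
\Theta_j=\sum_{y\in Y_1'\cup\dots\cup Y_j'}\ \sum_{x\not\sim y}w_j(x)\KK(x,y).
\]
The control of the fourth component gives
$\Theta_j\le\Theta_{j-1}+\Lambda(Y_j')+O(t^{-3})$. Hence, with
$Y'=\bigcup_jY_j'$, we have $\Theta_t\le2L(Y')+O(1/t)$ and
$\|qF(Y')-F(Y)\|=O(t^{-2})$. The pairs with $x\sim y$ contribute at most
$(2/t)\,qF(Y')=O(1/t)$ to the double sum.
\end{proof}

\subsection{Construction of auxiliary families}\label{aux}
Condition \eqref{D} is used only in the following lemma.

\begin{lemma}\label{color}
There are $c_A>0$ and a finite coloring
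$c:\{1,2,\dots\}\to\{1,\dots,\kappa\}$ such that
$|\det(A^n-A^m)|\ge c_Ab^{3n/4}$ whenever $m<n$ and $c(m)=c(n)$.
\end{lemma}

\begin{proof}
If $|\lambda|\ne1$, then
$|\lambda^n-\lambda^m|\ge\big|1-|\lambda|^{-1}\big|\,|\lambda|^n$. Hence
\[
|\det(A^n-A^m)|\ge c_Ab^n\prod_{|\omega|=1}|\omega^n-\omega^m|,
\]
where $\omega$ runs over the eigenvalues of modulus one, with multiplicity.
Join $m<n$ if $|\omega^n-\omega^m|<b^{-n/(4d)}$ for one of them. If two
distinct integers $m,m'<n$ are joined to $n$ through the same $\omega$, then
\eqref{D2} gives $\gamma^{|m-m'|}\le2b^{-n/(4d)}$. For large $n$ this forces
$|m-m'|\ge c'n$, with $c'=c'(A)>0$. So each $n$ is joined to a bounded number
of smaller integers, and the greedy coloring has the required property.
\end{proof}

We now take the data of Theorem \ref{sampling} and add the function
$g_{n_0}=\chi_{[0,1]^d}$, which will force separation. For $s\ge0$ let
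\[
t_s=\Delta^{2\cdot600^s},\qquad N_s=600^sn_0,\qquad
I_s=\{n\in\Z:N_s\le n<N_{s+1}\}.
\]
If $\Delta_0$ is large, then for all $s$
\begin{equation}\label{param}
t_{s+1}=t_s^{600},\qquad2N_{s+1}\le t_s,\qquad b^{N_s}\ge t_s^{2400}.
\end{equation}
Let $F_0(x)=V^{-1}\Pi[ue_x]$. Then $\tr F_0=1$. By Plancherel's theorem,
$\int F_0$ is the operator of multiplication by $|u|^2/V\le1$.

Let $\HH=\HH^0\oplus\bigoplus_{i\ge n_0}\HH^i$, where
$\HH^0=L^2(\R^d)\otimes\C^\kappa$ and $\HH^i=L^2(\R^d)$. Let
$\mathbf e_1,\dots,\mathbf e_\kappa$ be the standard basis of $\C^\kappa$. For
$n\in I_s$ we define a block diagonal family $T_n=\bigoplus_iT_n^i$ on $\R^d$
by $T_n^i=0$ for $i\ge N_s$, and
\begin{align}
T_n^0(y)&=\Pi[g_ne_{A^ny}\otimes\mathbf e_{c(n)}],\notag\\
T_n^i(y)&=t_{s'}^{300}\int\tr\big(T_i(x)T_n(y)\big)F_0(x)\,dx
\qquad(i\in I_{s'},\ s'<s).\label{rec}
\end{align}
The trace in \eqref{rec} involves only the blocks of $T_n$ with index less than
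$N_{s'}$. So this is a recursion in $s$ and, for fixed $n$, in $s'$.

\begin{lemma}\label{families}
The families $T_n$ are continuous in trace norm, and
\[
\tr T_n\le2,\qquad\int T_n\le b^{-3n/4},\qquad
\int\tr\big(T_m(x)T_n(x)\big)\,dx\le\frac2{c_A}b^{-n/2}\quad(n_0\le m<n).
\]
\end{lemma}

\begin{proof}
We prove the first two bounds by induction on $s$, where $n\in I_s$. Consider
the part of $T_n$ formed by the blocks of index less than $N_{s'}$. Let
$\alpha_{s'}$ be the supremum of its trace and $\beta_{s'}$ the norm of its
integral. Then $\alpha_0\le1$, and
$\beta_0=b^{-n}\|g_n\|_\infty^2\le n^2b^{-n}$. For $s'<s$, the induction
hypothesis, \eqref{param} and \eqref{rec} give
\[
\alpha_{s'+1}\le\big(1+t_{s'}\,t_{s'}^{300}\,t_{s'}^{-1800}\big)\alpha_{s'},
\qquad\beta_{s'+1}\le2t_{s'}^{300}\beta_{s'} .
\]
So $\alpha_s\le2$. As $\prod_{s'<s}t_{s'}^{301}\le t_s$, also
$\beta_s\le t_s^3b^{-n}\le b^{-3n/4}$.

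Let $\pi(z)$ be multiplication by $e_z$. We claim that
\begin{equation}\label{cov}
T_n^i(y)=\pi(A^{n-i}y)\,T_n^i(0)\,\pi(A^{n-i}y)^* .
\end{equation}
This is clear for $i=0$. If it holds for the blocks that enter the trace in
\eqref{rec}, then that trace is a function of $A^ix-A^ny$. The substitution
$x\mapsto x+A^{n-i}y$ then gives \eqref{cov} for $T_n^i$, because
$F_0(x+z)=\pi(z)F_0(x)\pi(z)^*$. Continuity follows from \eqref{cov}. The same
recursion shows that $T_n^i=0$ if $i\ge n_0$ and $c(i)\ne c(n)$, and that
$T_m(x)T_n(y)=0$ if $c(m)\ne c(n)$.

Finally, let $m<n$ have the same color. By \eqref{cov},
$\tr(T_m(x)T_n(y))=k(A^mx-A^ny)$ for a function $k\ge0$, and
$\int k=b^n\int\tr(T_m(0)T_n(y))\,dy\le2b^{n/4}$. The integral to be estimated
is $|\det(A^n-A^m)|^{-1}\int k$, and Lemma \ref{color} applies.
\end{proof}

Let $Z$ be the open set of those $x$ for which
$\tr(T_m(x)T_n(x))>b^{-n/4}$ for some $n>m\ge n_0$. By Lemma \ref{families},
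\[
\mu(Z)\le\frac2{c_A}\sum_{n\ge n_0}nb^{-n/4}\le\frac1\Delta
\]
if $\Delta_0$ is large. Put $\TT_s=\sum_{n\in I_s}T_n$. By \eqref{param},
$\tr\TT_s\le t_s$ and $\int\TT_s\le t_s^{-1799}$. For $x\notin Z$ we also have
\begin{equation}\label{diag}
\|\TT_s(x)\|\le2+t_s^{-299},\qquad
\tr\big(T_i(x)\TT_s(x)\big)\le t_s^{-599}\quad(n_0\le i<N_s).
\end{equation}
The first bound is \eqref{gram} for the family $n\mapsto T_n(x)$ on $I_s$,
whose off-diagonal blocks have norm at most $b^{-N_s/8}\le t_s^{-300}$.

\subsection{Construction of the grid}
Fix an integer $S\ge1$. Let $\Omega=[-S,S]^d\setminus Z$ and
$\eps_s=t_s^{-1/2}$.

\begin{proposition}\label{descent}
There are finite sets $\Omega\supset Y_{S+1}\supset Y_S\supset\dots\supset Y_0$
and powers of two $r_s\ge t_s^{153}$ with the following properties. Put
$\Sigma_s=\sum_{s\le s'\le S}\TT_{s'}(Y_{s'})$. Then for $0\le s\le S+1$:
\begin{enumerate}
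\item[(P1)] $\|r_s^{-1}F_0(Y_s)-\int_\Omega F_0\|\le\eps_s$.
\item[(P2)] If $n_0\le i<N_s$ and $G$ is $T_i$ or $T_i\otimes F_0$, then
$r_s^{-1}G(Y_s)\le\int G+\eps_s$.
\item[(P3)] If $n_0\le i<N_s$, then
\[
r_s^{-1}\sum_{x\in Y_s}\tr(T_i(x)\Sigma_s)F_0(x)
\le2\int\tr(T_i(x)\Sigma_s)F_0(x)\,dx+\eps_s .
\]
\item[(P4)] $\|\Sigma_s\|\le2+\eps_s$, and $\|H_{\TT_s}(Y_s)\|\le1/2$ if
$s\le S$.
\end{enumerate}
\end{proposition}

\begin{proof}
Lebesgue measure on the compact set $\Omega$ is a weak limit of measures
$r^{-1}\sum_{x\in Y}\delta_x$, with $Y\subset\Omega$ finite and $r\to\infty$
through powers of $2$. Properties (P1) and (P2) concern finitely many
continuous families, and $\Sigma_{S+1}=0$. This gives $Y_{S+1}$ and $r_{S+1}$.

Suppose that the properties hold for $s+1$. Write $Y,r,\Sigma$ for
$Y_{s+1},r_{s+1},\Sigma_{s+1}$, and $t,\TT$ for $t_s,\TT_s$. Note that
$\eps_{s+1}=t^{-300}$, $r\ge t^{300}$ and $\|\Sigma\|\le3$. We construct
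$Y\supset Y^{(1)}\supset Y^{(2)}\supset Y^{(3)}\supset Y_s$.

\emph{Step 1: deleting the points that interact with $\Sigma$.} Let
$i\in I_s$. The operator $\Sigma$ is a sum of operators $T_n(y)$ with
$n\ge N_{s+1}$. So by \eqref{rec}, $\int\tr(T_i(x)\Sigma)F_0(x)\,dx$ is
$t^{-300}$ times the $i$-th block of $\Sigma$, and has norm at most
$3t^{-300}$. Summing (P3) over $i\in I_s$ gives
\[
r^{-1}\sum_{x\in Y}\tr(\TT(x)\Sigma)F_0(x)\le7t^{-299}.
\]
Let $Y^{(1)}=\{x\in Y:\tr(\TT(x)\Sigma)\le t^{-298}\}$. Then
$r^{-1}F_0(Y\setminus Y^{(1)})\le7/t$. The upper bounds (P2) and (P3) remain
true when the sums are restricted to $Y^{(1)}$.

From now on $i$ ranges over $n_0\le i<N_s$, a set of fewer than $t$ indices
that is empty for $s=0$. In the remaining steps we preserve the normalized sum
of the family
\[
F(x)=F_0(x)\oplus\bigoplus_i\Big[T_i(x)\oplus\big(T_i(x)\otimes F_0(x)\big)
\oplus\tr(T_i(x)\Sigma)F_0(x)\oplus F_0(x)\Big].
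\]
We have $\tr F=O(t)$. By (P1), (P2) and $\tr T_i\le2$, also
$\|r^{-1}F(Y^{(1)})\|=O(1)$.

\emph{Step 2: a polynomial bound for $\TT$.} By (P2),
$\|r^{-1}\TT(Y^{(1)})\|\le2t^{-299}$. So the family
$r^{-1}(F\oplus t^{289}\TT)$ has sum of norm $O(1)$ and trace $O(t^{290}/r)$.
Lemma \ref{thin} with $q=r/t^{300}$ gives $Y^{(2)}$ with
\[
\|t^{-300}F(Y^{(2)})-r^{-1}F(Y^{(1)})\|=O(t^{-5}),\qquad
\|\TT(Y^{(2)})\|=O(t^{11}).
\]

\emph{Step 3: almost orthogonality.} Apply Lemma \ref{orth} on $Y^{(2)}$, with
parameter $t^{12}$, to the two families
\[
t^{-300}F\oplus t^{-11}\Sigma^{1/2}\TT\,\Sigma^{1/2}
\qquad\text{and}\qquad t^{-11}\TT .
\]
By Step 1, the first has trace $O(t^{-299})\le t^{-240}$. We obtain $Y^{(3)}$
with
\begin{gather*}
\|t^{-216}F(Y^{(3)})-t^{-300}F(Y^{(2)})\|=O(t^{-12}),\\
\|H_{\TT}(Y^{(3)})\|=O(1/t),\qquad
\|\Sigma^{1/2}\TT(Y^{(3)})\Sigma^{1/2}\|=O(t^{-73}).
\end{gather*}
By \eqref{gram} and \eqref{diag}, $\|\TT(Y^{(3)})\|\le2+O(1/t)$. Applying
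\eqref{gram} to the two operators $\Sigma$ and $\TT(Y^{(3)})$, we get
\[
\|\Sigma+\TT(Y^{(3)})\|\le\max\big(\|\Sigma\|,\|\TT(Y^{(3)})\|\big)+O(t^{-36})
\le2+O(1/t).
\]
So (P4) will hold for any $Y_s\subset Y^{(3)}$, if $\Delta_0$ is large.

\emph{Step 4: restoring {\rm(P3)}.} Let $K_i(x,y)=\tr(T_i(x)\TT(y))$. For
$x,y\in Y^{(3)}$ put $\KK(x,x)=0$ and
\[
\KK(x,y)=t^{-216}\bigoplus_iK_i(x,y)F_0(x)\quad(x\ne y),\qquad
L(y)=\bigoplus_i\int K_i(x,y)F_0(x)\,dx .
\]
These operators act on the last summands of the brackets in the definition of
$F$, and are zero on the other summands. By Steps 1--3, the inequalities (P2)
hold for $t^{-216}G(Y^{(3)})$ with error $O(t^{-5})$. Recall that
$\|\TT(Y^{(3)})\|\le3$ and $\tr\TT\le t$. With sums over $Y^{(3)}$, it follows
that
\begin{gather*}
\sum_y\sum_iK_i(x,y)=O(t),\qquad\sum_x\tr\KK(x,y)=O(t^2),\\
\tr L=O(t^2),\qquad\|L(Y^{(3)})\|=O(1).
\end{gather*}
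Write $\TT(y)=\sum_k\Pi[v_k]$, where $\sum_k\|v_k\|^2\le t$. Test the
inequality for $T_i\otimes F_0$ on the vectors $v_k\otimes f$ and sum over $k$.
This gives
\[
\sum_x\KK(x,y)\le L(y)+O(t^{-4}).
\]
So Lemma \ref{cross} applies, with parameter $t^3$, to $t^{-216}F/C_1$,
$L/(C_2t^2)$ and $\KK/(C_2t^2)$, for suitable absolute constants $C_1,C_2$. The
scalar kernel is $C_1\sum_iK_i/(C_2t^2)$ off the diagonal. We obtain $Y_s$ such
that, with $r_s=t^{153}$,
\begin{gather*}
\|r_s^{-1}F(Y_s)-t^{-216}F(Y^{(3)})\|=O(t^{-3}),\\
r_s^{-1}\sum_{x,y\in Y_s,\ x\ne y}K_i(x,y)F_0(x)
\le2\int\tr\big(T_i(x)\TT(Y_s)\big)F_0(x)\,dx+O(1/t).
\end{gather*}
By \eqref{diag}, the terms with $x=y$ add only $O(t^{-599})$.

Altogether $\|r_s^{-1}F(Y_s)-r^{-1}F(Y^{(1)})\|=O(t^{-3})$. Together with Step
1, this gives (P1), (P2), and (P3) with $\Sigma$ in place of $\Sigma_s$, all
with error $O(1/t)$. Step 4 gives (P3) with $\TT(Y_s)$ in place of $\Sigma_s$,
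again with error $O(1/t)$. We add the last two inequalities, since
$\Sigma_s=\Sigma+\TT(Y_s)$. The constants are absolute, so all the errors are
at most $t^{-1/2}=\eps_s$ if $\Delta_0$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sampling}]
We have $V\eps_0=V/\Delta\le1$. By (P1), the family $r_0^{-1}\Pi[ue_x]$ on
$Y_0$ has sum of norm at most $2$, and its trace is $V/r_0$. Apply Lemma
\ref{thin} with $q=r_0/\Delta$. Since $V\mu(Z)\le V/\Delta$, we get
$X_S\subset Y_0$ with
\begin{equation}\label{finite}
\Big\|\frac1\Delta\sum_{x\in X_S}\Pi[ue_x]-\int_{[-S,S]^d}\Pi[ue_x]\,dx\Big\|
\le C_0(V/\Delta)^{1/2}.
\end{equation}
By (P4), $\sum_{n_0\le n<N_{S+1}}T_n^0(X_S)\le3$. Adding over the $\kappa$
colors, we see that $\{g_ne_{A^nx}:n_0\le n<N_{S+1},\ x\in X_S\}$ has Bessel
bound $3\kappa$.

The vector $v(x)=g_{n_0}e_{A^{n_0}x}\otimes\mathbf e_{c(n_0)}$ satisfies
$\Pi[v(x)]\le\TT_0(x)$. So it is the image under $\TT_0(x)^{1/2}$ of a vector
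of norm at most one. By (P4), $|\langle v(x),v(y)\rangle|\le1/2$ for distinct
$x,y\in X_S$. This inner product is a continuous function of $x-y$ that equals
$1$ at the origin. Hence the sets $X_S$ are separated, uniformly in $S$.

Along a subsequence $S\to\infty$, the counting measures of $X_S$ converge
vaguely to that of a separated set $X$. The Bessel bound passes to the limit by
Fatou's lemma, which proves (2). If $f\in L^2$ has compact support, then
$G(x)=\langle f,ue_x\rangle$ is a band-limited $L^2$ function, and so
$\sum_{k\in\Z^d}\sup_{k+[0,1]^d}|G|^2<\infty$. By the uniform separation,
$\sum_{X_S}|G|^2\to\sum_X|G|^2$. Also $\int|G|^2=\|uf\|^2$. Thus \eqref{finite}
yields \eqref{samp} for these $f$, and by density for all $f\in L^2(\R^d)$.
\end{proof}

\section{Reconstruction formulas}\label{recon}

The proof gives no explicit description of $X$. Once $X$ is known, however,
reconstruction does not require a dual frame. Assume \eqref{rpu} and
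\eqref{approx} with $\eps<p/P$, and define $\mathcal R$ by
\[
\widehat{\mathcal Rf}=\frac1{\Delta\,\sigma_h}\sum_{j\in J}\sum_{x\in X}
\langle f,\psi_{j,x}\rangle\,\hat\psi_{j,x}.
\]
By \eqref{approx}, $\|I-\mathcal R\|\le\eps P/p<1$. Therefore
\[
f=\sum_{k\ge0}(I-\mathcal R)^k\mathcal Rf,
\]
and the first $m$ terms recover $f$ with error at most $(\eps P/p)^m\|f\|$.

\end{document}
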